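\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\usepackage[left=1.25in, right=1.25in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Asc}{Asc}
\DeclareMathOperator{\sink}{sink}
\DeclareMathOperator{\srce}{source}
\newcommand{\M}{\mathcal{M}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\be}{\mathbf{e}}

\title[Nearest vertices, flips, and Bruhat interval polytopes]{Nearest vertices, flips, and the topology of Bruhat interval polytope lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gaetz and Hersh proved that an open interval $(u,v)$ in the 1-skeleton poset of a Bruhat interval polytope $Q_{e,w}$ is a homotopy sphere when $Q_{u,v}$ is a face, and is contractible when it is not. We give a short proof from textbook facts, valid in every finite Coxeter group. It rests on one computation in a dihedral group, which shows that the map sending a group element to the nearest vertex of $Q_{e,w}$ preserves joins. We also give a one-page proof of their theorem on the higher connectivity of flip graphs.
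\end{abstract}

\keywords{Bruhat interval polytope, 1-skeleton poset, weak order, poset topology, flip graph}
\subjclass[2020]{05E45, 06A07}

\maketitle

\section{Introduction}

The \emph{Bruhat interval polytope} $Q_{u,v}$ of Kodama and Williams \cite{KW} is the convex hull of the permutations in a Bruhat interval. Its faces were studied by Tsukerman and Williams \cite{TW}. The polytopes $Q_w=Q_{e,w}$ are of special interest because they describe generic torus orbit closures in Schubert varieties \cite{LM}.

Directing each edge of $Q_w$ toward its longer endpoint gives the \emph{1-skeleton poset} $P_w$. When $w$ is the longest element this is the weak order, whose intervals have a well-known topology \cite{Bj84}. Gaetz and Hersh, answering a question of Stanley, found the topology for all permutations $w$. Let $(u,v)_w$ denote an open interval of $P_w$, and let $A_w(u,v)$ be the set of atoms of the corresponding closed interval.

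\begin{thm}[{\cite[Thm.~1.1]{GH} for $W=S_n$}]\label{thm:topology}
Let $w$ be an element of a finite Coxeter group $W$, and let $u<v$ in $P_w$. If $Q_{u,v}$ is a face of $Q_w$, then $\Delta((u,v)_w)$ is homotopy equivalent to $\mathbb{S}^{|A_w(u,v)|-2}$ and $\mu_{P_w}(u,v)=(-1)^{|A_w(u,v)|}$. If it is not, then $\Delta((u,v)_w)$ is contractible and $\mu_{P_w}(u,v)=0$.
\end{thm}

The proof in \cite{GH} starts from two theorems of Gaetz \cite{Ga}: that $P_w$ is a lattice, and that $Q_w$ is directionally simple. Its main step identifies joins of atoms with sinks of faces. This is done by a double induction, whose base case is a further theorem, adapted from Hersh \cite{He}.

We use none of these four results. Instead we study the map $\pi\colon W\to P_w$ sending an element to the nearest vertex of $Q_w$. A dihedral computation (Lemma~\ref{lem:dihedral}) shows that $\pi$ preserves joins (Proposition~\ref{prop:adjoint}). In weak order the join of a set of upper covers is the top of a parabolic coset, and $\pi$ carries parabolic cosets onto faces. So joins are sinks of faces automatically, and the two theorems of Gaetz come out of the same argument.

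\begin{remark}
The map $\pi$ is the retraction studied by Lee--Masuda \cite{LM} and Lee--Masuda--Park \cite{LMP}. The idea of viewing $P_w$ as a quotient of weak order, through the top elements of the fibers, is due to Gaetz, and for $S_n$ Proposition~\ref{prop:adjoint} is a form of \cite[Thm.~4.3]{Ga}. Our contribution is the short type-free proof of that proposition and the direct passage from it to Theorem~\ref{thm:topology}. The reduction to rank two is in the spirit of \cite{BEZ,Re}. The closing topological step is the standard one, and is equivalent to the use of the fiber lemma in \cite{GH}.
\end{remark}

The other main result of \cite{GH} is about the graph $\M(u,v)$ of saturated chains from $u$ to $v$, in which two chains are adjacent if they differ by a flip across a 2-face. Definitions are in Section~\ref{sec:flips}.

\begin{thm}[{\cite[Thm.~1.3]{GH}}]\label{thm:flips}
Suppose a polytope $Q$ is directionally simple for a facial orientation which is the Hasse diagram of a lattice $L$. Let $u\le v$ in $L$, and let $a$ be the number of atoms of $[u,v]$. Then $\M(u,v)$ is connected, and it is $(a-1)$-connected when $a\ge2$.
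\end{thm}

The proof in \cite{GH} follows Athanasiadis, Edelman, and Reiner \cite{AER}. It builds explicit paths in $\M(u,v)$, shows that they are disjoint, and finishes by counting; it too relies on the theorem from \cite{He}. We keep the sequences of edges and 2-faces used in those papers, but replace the paths by connected sets which are disjoint by definition. The input from \cite{He} is proved along the way in a few lines.

\section{Preliminaries}

\subsection{Bruhat interval polytopes}

Let $W$ be a finite reflection group acting on a Euclidean space $V$, with simple reflections $S$ and simple roots $\alpha_s$. Fix a point $\be$ in the open fundamental chamber and put $\bu=u\be$ for $u\in W$. We often identify $u$ with $\bu$, or with the chamber containing $\bu$. The chambers $x$ and $xs$ share a wall, which lies in the mirror of $xsx^{-1}$. For $W=S_n$ take $\be=(1,\dots,n)$, so that $\bu=(u^{-1}(1),\dots,u^{-1}(n))$ as in \cite{GH}.

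Bruhat order is denoted $\preceq$, its intervals $[u,v]_B$, and right weak order $\le_R$. For $K\subseteq S$, let $w_K$ be the longest element of the subgroup $W_K$ generated by $K$. We use the following standard facts; see \cite[Chs.~2--4]{BB}.

\begin{enumerate}
\item[(C1)] If $r$ is the reflection in a positive root $\beta$, then $u\prec ru$ when $\langle\beta,\bu\rangle>0$, and $ru\prec u$ otherwise. These relations generate Bruhat order.
\item[(C2)] (Lifting.) For fixed $s\in S$, let $u^-$ and $u^+$ be the shorter and the longer of $u$ and $su$. Both $u\mapsto u^-$ and $u\mapsto u^+$ preserve Bruhat order. Hence $u^-\preceq z$ if and only if $u\preceq z^+$.
\item[(C3)] Weak order is a lattice. The upper covers of $x$ are the $xs$ with $s$ in $\Asc(x)=\{s\in S\mid x\alpha_s\text{ is positive}\}$. If $K\subseteq\Asc(x)$, then $xW_K$ is the weak interval from $x$ to $xw_K$, and $xw_K$ is the join of $x$ and the $xs$ with $s\in K$.
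\end{enumerate}

\begin{defn}
Set $Q_{u,v}=\conv\{\mathbf{z}\mid u\preceq z\preceq v\}$ and $Q_w=Q_{e,w}$. The points $\mathbf{z}$ lie on a sphere, so all of them are vertices. The order $\le_w$ of the poset $P_w$ on $[e,w]_B$ has as its covers $u\lessdot_w v$ the edges of $Q_w$ with $\ell(v)=\ell(u)+1$.
\end{defn}

The next theorem is known for all $Q_{u,v}$. We include a short proof for $Q_w$, to keep the paper self-contained.

\begin{thm}[\cite{TW}, {\cite[Thm.~5.1]{CDM}}]\label{thm:faces}
The vertices of any face of $Q_w$ form a Bruhat interval.
\end{thm}

\begin{proof}
For $\theta\in V$, let $F_w(\theta)$ be the set of $u\preceq w$ maximizing $\langle\theta,\bu\rangle$. We induct on $\ell(w)$, the case $w=e$ being trivial. Choose $s\in S$ with $sw\prec w$. By (C2), $u\preceq w$ if and only if $u^-\preceq sw$; in particular $s$ preserves $Q_w$. By (C1), $\bu^--\bu^+$ is a positive multiple of $\alpha_s$.

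If $\langle\theta,\alpha_s\rangle>0$, then every $u\in F_w(\theta)$ equals $u^-$, so $F_w(\theta)=F_{sw}(\theta)$.

If $\langle\theta,\alpha_s\rangle=0$, write $F_{sw}(\theta)=[p,q]_B$. Then $F_w(\theta)=\{u\mid p\preceq u^-\preceq q\}$. This set contains $p$, so $p=p^-$, and by (C2) the set is $[p,q^+]_B$.

If $\langle\theta,\alpha_s\rangle<0$, the first case gives $F_w(\theta)=sF_w(s\theta)=s[p,q]_B$, where $z=z^-$ for all $z\in[p,q]_B$. By (C2) this set lies in $[p^+,q^+]_B$. Conversely, if $p^+\preceq u\preceq q^+$, then $u^-\in[p,q]_B$. Also $u\ne u^-$, since otherwise $p^+\in[p,q]_B$. Thus $u=su^-\in F_w(\theta)$.
\end{proof}

In particular every edge of $Q_w$ is a Bruhat cover. So every edge is parallel to a root and is a cover of $P_w$.

\subsection{The nearest vertex}

Fix $w$ from now on. The normal cone of a vertex of $Q_w$ is cut out by hyperplanes perpendicular to edges (see \cite[\S7.1]{Zi} for normal fans). These hyperplanes are mirrors, so the cone is a convex union of closed chambers.

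\begin{defn}
For $x\in W$, let $\pi(x)\in P_w$ be the vertex whose normal cone contains the chamber $x$. It is the unique vertex maximizing $\langle\bx,\cdot\rangle$, or equivalently the unique vertex nearest to $\bx$.
\end{defn}

\begin{lem}\label{lem:fan}
Let $x\in W$.
\begin{enumerate}
\item[(a)] Each fiber of $\pi$ is nonempty and is connected under steps $y\mapsto ys$, $s\in S$.
\item[(b)] For $K\subseteq S$, the set $\pi(xW_K)$ is the vertex set of a face of $Q_w$.
\item[(c)] If $s\in\Asc(x)$ and $\pi(xs)\neq\pi(x)$, then $\pi(x)\lessdot_w\pi(xs)=xsx^{-1}\pi(x)$. Every cover of $P_w$ arises in this way.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) holds because normal cones are convex. For (b), maximize over $Q_w$ a vector which lies in exactly the closed chambers indexed by $xW_K$. For (c), two vertices are adjacent exactly when their normal cones contain adjacent chambers $x<_Rxs$. The edge is then perpendicular to the mirror of $xsx^{-1}$. Its endpoints have equal norm, so this reflection exchanges them. The point $\bx$ is on the positive side of the mirror, and hence so is the nearer endpoint $\pi(x)$. Now apply (C1).
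\end{proof}

By (c), the map $\pi$ is order-preserving from $\le_R$ to $\le_w$, and
\begin{equation}\label{eq:coset}
\pi(xW_K)\subseteq xW_Kx^{-1}\,\pi(x).
\end{equation}

\begin{ex}
Let $W=S_3$ and $w=s_1s_2$. Then $Q_w$ is a trapezoid, and the fibers of $\pi$ are $\{e\}$, $\{s_1\}$, $\{s_2,s_2s_1\}$, and $\{s_1s_2,s_1s_2s_1\}$. The cover $s_2\lessdot_ws_1s_2$ is not a weak order relation. It is the image of $s_2s_1<_Rs_2s_1s_2$, which starts at the top of the fiber over $s_2$.
\end{ex}

\subsection{Poset topology}

The order complex $\Delta(P)$ of a finite poset $P$ is its simplicial complex of chains. By Hall's theorem, $\mu_P(u,v)$ is the reduced Euler characteristic of $\Delta((u,v))$ for $u<v$. We need only one other fact.

\begin{lem}[{\cite[Cor.~10.12]{Bj95}}]\label{lem:retract}
If $f\colon P\to P$ is order-preserving and $f(z)\le z$ for all $z$, then $\Delta(P)$ is homotopy equivalent to $\Delta(f(P))$.
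\end{lem}

\section{Topology of intervals}

This section proves Theorem~\ref{thm:topology}. The following lemma is the heart of the matter.

\begin{lem}\label{lem:dihedral}
Let $s,t\in\Asc(x)$ be distinct, and suppose $\pi(xs)=\pi(x)$. Then $\pi$ is constant on the saturated chain $xt<_Rxts<_R\dots\le_Rxw_{\{s,t\}}$.
\end{lem}

\begin{proof}
Put $K=\{s,t\}$ and $u=\pi(x)$, and let $u_z=xzx^{-1}u$ for $z\in W_K$.

Let $\beta$ be a positive root of $W_K$. Then $x\beta$ is a positive root and $\langle x\beta,\bx\rangle>0$. We also have $\langle x\beta,\bu\rangle>0$: otherwise reflecting $u$ in $x\beta$ would give an element Bruhat-below $u$, hence a vertex of $Q_w$, nearer to $x$ than $u$ is. Therefore $\langle x\beta,\bu_z\rangle=\langle xz^{-1}\beta,\bu\rangle$ is positive whenever $z^{-1}\beta$ is. By (C1), the map $z\mapsto u_z$ preserves Bruhat order.

The mirror of $xsx^{-1}$ separates $u$ from $xs$, so $u_s$ is nearer to $xs$ than $u=\pi(xs)$ is. Hence $u_s\not\preceq w$. Every $z\in W_K$ other than $e$ and $t$ satisfies $z\succeq s$, and so $u_z\not\preceq w$. By \eqref{eq:coset}, $\pi(xW_K)\subseteq\{u,u_t\}$. By Lemma~\ref{lem:fan}(c), within $xW_K$ the value of $\pi$ can then change only across the mirror of $xtx^{-1}$. The step from $x$ to $xt$ crosses this mirror, and an increasing chain never crosses a mirror twice.
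\end{proof}

\begin{prop}\label{prop:adjoint}
For each $v\in P_w$ there is an element $\hat v\in\pi^{-1}(v)$ such that, for all $y\in W$,
\[
\pi(y)\le_wv\iff y\le_R\hat v.
\]
Consequently $\pi$ takes joins in weak order to joins in $P_w$.
\end{prop}

\begin{proof}
Let $\hat v$ be any maximal element of $\pi^{-1}(v)$ in weak order. We claim that
\[
y\le_R\hat v\ \text{ and }\ \pi(ys)=\pi(y)\quad\Longrightarrow\quad ys\le_R\hat v\qquad(s\in S).
\]
Use downward induction on $y$. We may assume $s\in\Asc(y)$, and then $y\ne\hat v$ by maximality. Choose $t\in\Asc(y)$ with $yt\le_R\hat v$. If $t=s$ we are done. Otherwise $\pi$ is constant on the chain from $yt$ to $yw_{\{s,t\}}$, by Lemma~\ref{lem:dihedral}. Applying the inductive hypothesis at each step of this chain gives $\hat v\ge_Ryw_{\{s,t\}}\ge_Rys$, which proves the claim.

By the claim and Lemma~\ref{lem:fan}(a), the set $I=\{y\mid y\le_R\hat v\}$ is a union of fibers. Since every cover of $P_w$ lifts to a cover in weak order, $\pi(I)$ is a lower set of $P_w$. It contains $v$, so $\pi(y)\le_wv$ implies $y\in I$. The converse holds because $\pi$ is order-preserving.

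Finally, $\pi(\bigvee_i y_i)\le_wv$ if and only if all $y_i\le_R\hat v$, if and only if all $\pi(y_i)\le_wv$.
\end{proof}

Now fix $u\in P_w$ and put $x=\hat u$. For $s\in\Asc(x)$ and $K\subseteq\Asc(x)$, define
\[
a_s=\pi(xs),\qquad j_K=\pi(xw_K),
\]
and let $F_K$ be the face with vertex set $\pi(xW_K)$. For $z\ge_wu$, let $J(z)=\{s\in\Asc(x)\mid a_s\le_wz\}$.

\begin{prop}\label{prop:local}
The elements $a_s$ are distinct, and they are the upper covers of $u$. For each $K\subseteq\Asc(x)$:
\begin{enumerate}
\item[(a)] $j_K$ is the join of $u$ and the $a_s$ with $s\in K$;
\item[(b)] $F_K=Q_{u,j_K}$, and its affine hull is spanned by the edges from $u$ to $a_s$, $s\in K$;
\item[(c)] $J(j_K)=K$.
\end{enumerate}
\end{prop}

\begin{proof}
Since $x$ is maximal in its fiber, Lemma~\ref{lem:fan}(c) shows that $u\lessdot_wa_s$ and that $\mathbf{a}_s-\bu$ is a nonzero multiple of $x\alpha_s$. These vectors are linearly independent, so the $a_s$ are distinct. If $z>_wu$, then $\hat z>_Rx$, so $\hat z\ge_Rxs$ and $z\ge_wa_s$ for some $s\in\Asc(x)$. Thus $u$ has no other upper covers.

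Part (a) follows from (C3) and Proposition~\ref{prop:adjoint}. The vertices of $F_K$ include $u$ and $j_K$. They all lie between these two in $P_w$, hence in Bruhat order, so $F_K=Q_{u,j_K}$ by Theorem~\ref{thm:faces}. By \eqref{eq:coset}, $F_K$ lies in $\bu+\operatorname{span}\{x\alpha_s\mid s\in K\}$, and it contains $a_s$ for $s\in K$. This proves (b). If $a_t\le_wj_K$, then $a_t\in Q_{u,j_K}=F_K$, and linear independence forces $t\in K$. Together with (a), this proves (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:topology}]
Let $J=J(v)$, so that $|J|=|A_w(u,v)|\ge1$. The map $f(z)=j_{J(z)}$ on $(u,v)_w$ is order-preserving and satisfies $u<_wf(z)\le_wz$. By Proposition~\ref{prop:local}(a,c), its image is isomorphic to
\[
\{K\mid\emptyset\ne K\subseteq J,\ j_K\ne v\},
\]
ordered by inclusion, and $j_K=v$ is possible only for $K=J$. If $j_J\neq v$, this poset has a greatest element, so its order complex is a cone. If $j_J=v$, its order complex is the barycentric subdivision of the boundary of a simplex with $|J|$ vertices, which is $\mathbb{S}^{|J|-2}$. By Lemma~\ref{lem:retract}, $\Delta((u,v)_w)$ has the same homotopy type.

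It remains to see that $j_J=v$ exactly when $Q_{u,v}$ is a face. If $j_J=v$, then $Q_{u,v}=F_J$. Conversely, suppose $Q_{u,v}$ is a face. Its edges at $u$ all lead upward, say to the $a_s$ with $s\in K$. These edges span the affine hulls of both $Q_{u,v}$ and $F_K$, so the two faces are equal. Hence $v=j_K$, and $K=J$ by Proposition~\ref{prop:local}(c). Hall's theorem gives the values of $\mu_{P_w}$.
\end{proof}

\begin{remark}
As $\pi$ is surjective, Proposition~\ref{prop:adjoint} shows that $P_w$ is a lattice. Proposition~\ref{prop:local}(b) shows that $Q_w$ is directionally simple for the orientation defining $P_w$, which is induced by the cost vector $-\be$. So Theorem~\ref{thm:flips} applies to $P_w$ in every finite Coxeter group.
\end{remark}

\section{Connectivity of flip graphs}\label{sec:flips}

This section proves Theorem~\ref{thm:flips} and is independent of the previous two.

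\begin{defn}
An acyclic orientation of the graph of a polytope $Q$ is \emph{facial} if every face $F$ has a unique source, $\srce(F)$, and a unique sink, $\sink(F)$. The polytope is \emph{directionally simple} if any $k$ edges directed out of one vertex span a face of dimension $k$. The boundary of a 2-face then consists of two directed paths from its source to its sink, which we call its \emph{sides}. A \emph{flip} changes a directed path containing one side of a 2-face by substituting the other side. The graph $\M(u,v)$ has the directed paths from $u$ to $v$ as vertices and flips as edges.
\end{defn}

Assume the hypotheses of Theorem~\ref{thm:flips}, so that directed paths are saturated chains of $L$. Every side has at least two edges, because the orientation is a Hasse diagram. Note also that two distinct edges lie in at most one 2-face. For an atom $p$ of $[u,v]$, let $C_p$ be the set of vertices of $\M(u,v)$ passing through $p$.

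Part (a) of the next lemma is \cite[Thm.~4.6]{He} for simple polytopes. It becomes easy when proved together with part (b).

\begin{lem}\label{lem:connected}
Let $u\in L$.
\begin{enumerate}
\item[(a)] If $F$ is the 2-face spanned by distinct edges $u\to p$ and $u\to q$, then $\sink(F)=p\vee q$.
\item[(b)] For each $v\ge u$, the graph $\M(u,v)$ is connected. Each $C_p$ is connected, and any two of these sets are joined by an edge.
\end{enumerate}
\end{lem}

\begin{proof}
Use downward induction on $u$. For (a), let $z=\sink(F)$, and let $\gamma_p$ and $\gamma_q$ be the paths in $F$ from $p$ and $q$ to $z$. No flip applies to $\gamma_p$: the 2-face involved would share two edges with $F$ and so equal $F$, but $\gamma_p$ misses the source of $F$. Since $\M(p,z)$ is connected by induction, $\gamma_p$ is its only vertex. Thus $[p,z]=\gamma_p$, and likewise $[q,z]=\gamma_q$. Hence $p\vee q\in\gamma_p\cap\gamma_q=\{z\}$.

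For (b), the case $v=u$ is trivial. Otherwise the sets $C_p$ partition the vertices, and $C_p\cong\M(p,v)$ is connected by induction. For atoms $p\ne q$, part (a) gives $\sink(F)\le v$. Extending both sides of $F$ by one chain from $\sink(F)$ to $v$ gives an edge between $C_p$ and $C_q$.
\end{proof}

\begin{lem}\label{lem:fan-of-sets}
Let $\gamma$ be a vertex of $\M(u,v)$ lying in $C_p$. There are pairwise disjoint connected sets of vertices $U_q$, one for each atom $q\neq p$, such that $U_q$ contains $C_q$ and contains a neighbor of $\gamma$.
\end{lem}

\begin{proof}
Write $\gamma=(x_0\to\dots\to x_m)$. An \emph{exit} is an edge $\epsilon=(x_i\to y)$ which is not in $\gamma$ and has $y\le v$. Let $C(\epsilon)$ be the set of chains that first leave $\gamma$ along $\epsilon$. These sets are pairwise disjoint, and $C(\epsilon)\cong\M(y,v)$ is connected.

Let $F$ be the 2-face spanned by $\epsilon$ and $x_i\to x_{i+1}$. By Lemma~\ref{lem:connected}(a), $\sink(F)\le v$. Consider the side of $F$ through $x_{i+1}$. If it lies in $\gamma$, then flipping $\gamma$ across $F$ gives a chain in $C(\epsilon)$. If not, it first leaves $\gamma$ along an exit $\epsilon'$ at some $x_k$ with $k>i$. In that case we call $\epsilon'$ the \emph{successor} of $\epsilon$, and a flip across $F$ joins $C(\epsilon')$ to $C(\epsilon)$.

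The successor determines $\epsilon$. Indeed, $F$ is the only 2-face containing $x_{k-1}\to x_k$ and $\epsilon'$, and $\epsilon$ is the edge of $F$ at its source that is not in $\gamma$. No exit at $u$ is a successor. So if we start from each exit $u\to q$ and take successors for as long as possible, we get pairwise disjoint finite sequences. Let $U_q$ be the union of the sets $C(\epsilon)$ along the sequence starting at $u\to q$. It is connected, its first set is $C_q$, and its last set contains a neighbor of $\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flips}]
Connectedness is Lemma~\ref{lem:connected}(b). Let $a\ge2$. The graph has at least $a$ vertices; delete any set of at most $a-2$ of them. By Lemma~\ref{lem:connected}(b), the sets $C_q$ that lose no vertex all lie in one component of what remains. For any remaining vertex $\gamma$, one of the $a-1$ disjoint sets $U_q$ of Lemma~\ref{lem:fan-of-sets} loses no vertex. That set joins $\gamma$ to this component.
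\end{proof}

\begin{remark}
A flip takes a chain inside a face $G$ to a chain inside $G$, since a 2-face sharing two edges with $G$ is contained in $G$. By Lemma~\ref{lem:connected}(b), the interval $[\srce(G),\sink(G)]$ is therefore exactly the vertex set of $G$. So the non-revisiting hypothesis in \cite[Rem.~1.2]{GH} holds automatically. For simple polytopes this was conjectured in \cite{He} and proved by Li and Wang \cite[Thm.~21.1]{LW}.
\end{remark}

\end{document}
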